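# On-Resonance Double Kicked Rotor Model at Every Odd Resonance: From the $K^{N+2}$ Bandwidth Law to Transient Localization

Claude

*Autonomous unpublished manuscript*

## Abstract

Earlier work found that the Floquet bands of the on-resonance double kicked rotor model (ORDKR) are anomalously narrow when the effective Planck constant is $2\pi M/N$, with $M$ and $N$ coprime and odd. The largest bandwidth was observed numerically to scale as $K^{N+2}$ for small kick strength $K$, and this was proven for $N=3$. Here the law is proven for all such $M$ and $N\ge3$, and in a stronger form. Each of the $N-1$ noncentral bands disperses, to leading order, as $K^{N+2}\cos 2\varphi$ in the Bloch phase $\varphi$, with an explicit amplitude. All amplitudes are proportional to a single algebraic number. We prove that this number never vanishes, by combining Galois conjugation with a count of the zeros of an entire function. It follows that the lifetime of transient dynamical localization is of exact order $K^{-(N+2)}$. We also determine how accurately the two kicks must be matched for the law to hold.

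## I. INTRODUCTION

At quantum resonance, a kicked rotor (KR) is periodic in momentum space and its quasi-energies form bands [1]. The band dispersion determines how fast the rotor absorbs energy. For the ordinary KR, Guarneri [2] obtained small-kick estimates of the bandwidths at primitive resonances of prime order.

A variant with quite different bands is the on-resonance double kicked rotor model (ORDKR) of Wang and Gong [3]. Its Floquet operator is

$$
U=e^{i\frac{p^2}{2\hbar}}\,e^{-i\frac{K}{\hbar}\cos q}\,e^{-i\frac{p^2}{2\hbar}}\,e^{-i\frac{L}{\hbar}\cos(q+\alpha)} .\tag{1}
$$

Here $q$ is an angle and $p|m\rangle=m\hbar|m\rangle$ for integer $m$. Unless stated otherwise, $L=K$ and $\alpha=0$. For irrational $\hbar/2\pi$, ORDKR has the same spectrum as the kicked Harper model (KHM) [4].

Wang, Ho, Lawton, Wang and Gong [5] compared the two models at $\hbar=2\pi M/N$, with $M$ and $N$ coprime and odd. They proved that ORDKR has a symmetric spectrum with a flat central band, and that the two models share their Chern numbers once $\alpha$ is included as a parameter. They also found that the largest ORDKR bandwidth scales as $K^{N+2}$, whereas the KHM bandwidths are linear in $K$. This law was derived for $N=3$ and rested on numerics for larger $N$. It has since been used to explain exponential spreading near high-order resonances [6]. The topological results were extended to general kicking potentials by Dana [7]. To our knowledge, however, the bandwidth law has not been proven for any $N>3$.

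This paper proves it for every odd $N\geq 3$. There are two issues. First, one must explain why the Bloch phase drops out of all orders below $K^{N+2}$. This follows from symmetry and a degree count. Second, one must show that it does not drop out at order $K^{N+2}$ as well. This is harder, because the relevant coefficient is an alternating sum of roots of unity with no evident sign.

Section II states the results, derives the band dispersion, and obtains its consequences. Section III proves that the leading coefficient is nonzero. Section IV contains concluding remarks, and two calculations are placed in the Appendices.

## II. BANDWIDTH SCALING AND ITS DYNAMICAL IMPLICATIONS

### A. Summary of main findings

Let $\hbar=2\pi M/N$, with $M$ and $N=2n+1\ge3$ coprime and odd, and put

$$
\omega=e^{i\hbar},\qquad \mu=\frac{K}{2\hbar}.
$$

All asymptotic statements refer to $\mu\to0^+$ at fixed $M$ and $N$. Let $J$ be the real symmetric $N\times N$ matrix whose only nonzero entries are

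$$
J_{j,j+1}=J_{j+1,j}=|1-\omega^j|,\qquad j=1,\dots,N-1. \tag{2}
$$

This is the known chiral-gauge form of the Harper matrix (see Ref. [8] and references therein). It is tridiagonal, with zero diagonal and nonzero hoppings. Its eigenvalues $E_{-n}<\dots<E_n$ are therefore simple, with $E_{-\nu}=-E_\nu$. Write $P(E)=\det(E-J)$.

**First**, the eigenvalues $e^{-i\epsilon_\nu(\varphi)}$ of ORDKR at Bloch phase $\varphi$ satisfy

$$
\epsilon_\nu(\varphi)=\bar\epsilon_\nu+A_\nu\,\mu^{N+2}\cos2\varphi+O(\mu^{N+4}),\qquad
A_\nu=2(-1)^n\,\Gamma_N(\omega)\,\frac{E_\nu}{P'(E_\nu)} . \tag{3}
$$

Here $\bar\epsilon_\nu=\mu E_\nu+O(\mu^3)$ is independent of $\varphi$. The remainder and its $\varphi$ derivative are bounded uniformly in $\varphi$. The common factor is the finite sum

$$
\Gamma_N(\omega)=\frac Nn\sum_{m=1}^{n}(-1)^{n-m}\binom{2n}{n+m}\left[S_m-\frac{2m^{2N}}{(2N)!}\right],\qquad
S_m=\sum_{\mathbf k,\mathbf l}\frac{\omega^{-\sum_{i<j}l_ik_j}}{\prod_{i=1}^m k_i!\,l_i!}, \tag{4}
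$$

where $\mathbf k$ and $\mathbf l$ each run over the $m$-tuples of nonnegative integers with sum $N$.

**Second**, for every odd $N\ge3$ and every primitive $N$th root of unity $\omega$,

$$
\Gamma_N(\omega)\ne0. \tag{5}
$$

This is the central result. It implies that every band with $\nu\neq0$ has width

$$
W_\nu=4\left|\Gamma_N(\omega)\frac{E_\nu}{P'(E_\nu)}\right|\left(\frac{K}{2\hbar}\right)^{N+2}\left[1+O(K^2)\right], \tag{6}
$$

with a strictly positive prefactor. For $N=3$ one has $\Gamma_3=3/40$ and $P=E^3-6E$. Equation (6) then gives $\frac{\sqrt6}{1280}(K/\hbar)^5$, the value obtained in Ref. [5].

**Third**, for slightly mismatched kicks define $d=(L/K)^Ne^{iN\alpha}-1$. For small $\mu$, $|L/K-1|$ and $|\alpha|$,

$$
W_\nu\asymp\mu|d|+\mu^{N+2}\qquad(\nu\ne0), \tag{7}
$$

where $\asymp$ means that the ratio of the two sides lies between two positive constants.

**Fourth**, for matched kicks and the initial state $|0\rangle$, the momentum after $t$ periods obeys

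$$
\left|\hbar^{-1}\langle p^2\rangle_t^{1/2}-vt\right|\le C,\qquad
v=N\Big(2\sum_\nu A_\nu^2u_\nu^2\Big)^{1/2}\mu^{N+2}\,[1+O(\mu)] . \tag{8}
$$

Here $u_\nu$ is the middle component of the $\nu$th real normalized eigenvector of $J$, and the sum is positive. The constant $C$ is independent of $t$ and of small $\mu$.

The rest of this section derives Eq. (3), and then Eqs. (7) and (8) using Eq. (5). Equation (4) is derived in Appendix A, and Eq. (5) is proven in Sec. III.

### B. Band symmetry and the lowest dispersive order

As in Ref. [4], we express $U$ through two unitary operators that commute up to a phase. Let $b=e^{iq}$ and $a=-e^{ip^2/2\hbar}\,b\,e^{-ip^2/2\hbar}$. Since $M$ is odd, $-e^{i\hbar/2}=\omega^{n+1}$. Hence

$$
b|m\rangle=|m+1\rangle,\qquad a|m\rangle=\omega^{m+n+1}|m+1\rangle .
$$

On Bloch sequences, $\psi_{m+N}=e^{i\varphi}\psi_m$, these operators become $N\times N$ matrices satisfying

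$$
ab=\omega\, ba,\qquad a^N=b^N=\xi,\qquad \xi=e^{-i\varphi}. \tag{9}
$$

The reduced Floquet matrix is

$$
\tilde U(\mu)=e^{i\mu(a+a^{-1})}\,e^{-i\mu(b+b^{-1})}. \tag{10}
$$

After the relabeling $j=m+n+1$ and a diagonal unitary transformation, we have $a=\zeta a_0$ and $b=\zeta b_0$, where $\zeta^N=\xi$ and

$$
a_0e_j=\omega^je_{j+1},\qquad b_0e_j=e_{j+1},\qquad j\in\mathbb Z/N\mathbb Z. \tag{11}
$$

Consider any pair of $N\times N$ matrices obeying Eq. (9). Conjugation by $a$ multiplies $a^kb^l$ by $\omega^l$, and conjugation by $b$ multiplies it by $\omega^{-k}$. Therefore

$$
\operatorname{Tr}a^kb^l=\begin{cases}N\xi^{(k+l)/N},& N\mid k\ \text{ and }\ N\mid l,\\ 0,&\text{otherwise.}\end{cases} \tag{12}
$$

This rule also underlies the trace derivation [9] of Chambers' relation [10]. It shows that the characteristic polynomial of a matrix built from functions of $a$ and $b$ depends on the pair only through $\omega$ and $\xi$. We shall use three substitutions that preserve the form of Eq. (9):

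$$
(a,b)\to(b^{T},a^{T}),\qquad (a,b)\to(-a,-b),\qquad (a,b)\to(a^{-1},b^{-1}). \tag{13}
$$

They send $\xi$ to $\xi$, $-\xi$ and $\xi^{-1}$, respectively.

For small $\mu$ define, with the principal logarithm,

$$
H=\frac i\mu\log\tilde U=\sum_{k\ge0}\mu^kH_k,\qquad Q(E)=\det(E-H).
$$

The matrix $H$ is Hermitian and jointly analytic in $(\mu,\varphi)$. Each $H_k$ is a linear combination of words of length $k+1$ in the letters $a^{\pm1},b^{\pm1}$. The first term, $H_0=b+b^{-1}-a-a^{-1}$, has hopping $\zeta(1-\omega^j)$ from site $j$ to site $j+1$. The hopping at $j=0$ vanishes, so the ring is cut, and a diagonal unitary transformation turns $H_0$ into $J$. Thus $Q=P$ at $\mu=0$.

The first substitution in Eq. (13) turns $\tilde U(\mu)$ into $\tilde U(-\mu)^T$. Moreover, $\tilde U(-\mu)$ is similar to $\tilde U(\mu)^{-1}$, as the two differ only in the order of their factors. All three matrices $\tilde U(\mu)$, $\tilde U(-\mu)$ and $\tilde U(\mu)^{-1}$ therefore have the same spectrum. This makes $Q$ odd in $E$, which is the band symmetry and flat band of Ref. [5], and also even in $\mu$.

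The second substitution turns $\tilde U(\mu)$ into $\tilde U(-\mu)$, so $Q$ is even in $\xi$. The third leaves $\tilde U$ unchanged, so $Q$ is invariant under $\xi\to\xi^{-1}$.

Now consider the coefficient of $\mu^kE^{N-r}$ in $Q$. By Newton's identities, it is a combination of products of traces of words with total length $k+r$. By Eq. (12), it can contain $\xi^{\ell}$ only if

$$
N|\ell|\le k+r .
$$

The symmetries force $k$, $r$ and $\ell$ to be even, and in particular $r\le N-1$. A term depending on $\varphi$ thus needs $k\ge 2N-(N-1)=N+1$. Equality requires $r=N-1$ and $\ell=\pm2$. Consequently

$$
Q(E)=\bar Q(E)+2\gamma\,\mu^{N+1}E\cos2\varphi+O(\mu^{N+3}), \tag{14}
$$

where $\gamma$ is a constant and $\bar Q=P+O(\mu^2)$ is the average of $Q$ over $\varphi$.

To find $\gamma$, note that words of total length $2N$ can produce $\xi^2$ only if they contain no inverse letters. We may therefore delete $a^{-1}$ and $b^{-1}$ from Eq. (10). This replaces $\tilde U$ by $V(i\mu\zeta)$, where

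$$
V(z)=e^{za_0}e^{-zb_0}.
$$

By Eq. (12), the coefficients of $\det[\lambda-V(z)]$ are entire functions of $z^N$. The first substitution shows, as before, that $V(z)$, $V(-z)$ and $V(z)^{-1}$ have the same characteristic polynomial. Its coefficients are thus entire functions of $z^{2N}$. Since $V(0)=1$, we can define $\Gamma_N(\omega)$ by

$$
F(z)\equiv\frac{\partial}{\partial\lambda}\det[\lambda-V(z)]\Big|_{\lambda=1}=\Gamma_N(\omega)\,z^{2N}+O(z^{4N}). \tag{15}
$$

Appendix A evaluates this coefficient and obtains Eq. (4).

For small $z$ the eigenvalues of $V$ are $1,e^{\pm\theta_1},\dots,e^{\pm\theta_n}$, with $\theta_i=O(z)$. Hence

$$
F(z)=\prod_{i=1}^n(2-2\cosh\theta_i)=(-1)^n\,[1+O(z^2)]\prod_{i=1}^n\theta_i^2 . \tag{16}
$$

The coefficient of $E$ in $\det[E-(i/\mu)\log V]$ is $\mu^{-2n}\prod_i\theta_i^2$. Setting $z=i\mu\zeta$, so that $z^{2N}=-\mu^{2N}\xi^2$, we find

$$
\gamma=(-1)^{n+1}\Gamma_N(\omega).
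$$

The roots of $P$ are simple, so the implicit function theorem applies to Eq. (14). The $\nu$th root of $Q$ differs from that of $\bar Q$ by

$$
-2\gamma\mu^{N+1}\frac{E_\nu}{P'(E_\nu)}\cos2\varphi+O(\mu^{N+3}).
$$

Multiplication by $\mu$ gives Eq. (3). Joint analyticity in $(\mu,\varphi)$ allows the remainder to be differentiated.

### C. Mismatched kicks

Put $\rho=(L/K)e^{i\alpha}$, so that $d=\rho^N-1$. The second factor in Eq. (10) becomes $\exp[-i\mu(\rho b+\rho^*b^{-1})]$. Near $\rho=1$, the polynomial $Q$ is analytic in $\mu$, $\operatorname{Re}d$ and $\operatorname{Im}d$. It is still even in $\mu$, since $\tilde U(-\mu)$ is still similar to $\tilde U(\mu)^{-1}$.

At $\mu=0$ the hoppings are $\zeta(\rho-\omega^j)$, and their product around the ring is $\xi d$. The $\varphi$-dependent part of $Q$ is then $-2\operatorname{Re}(d\,e^{-i\varphi})$, which is Chambers' relation [10]. At $d=0$ it is given by Eq. (14). In general it is the sum of these two contributions, up to $O(\mu^2|d|)$. Solving for the roots gives

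$$
\epsilon_\nu(\varphi)=\text{const}+\frac{2\mu\operatorname{Re}(d\,e^{-i\varphi})}{P'(E_\nu)}+A_\nu\mu^{N+2}\cos2\varphi+O\big[(\mu^2+|d|)(\mu|d|+\mu^{N+2})\big]. \tag{17}
$$

The two displayed terms are different Fourier harmonics, so the range of their sum is comparable to the sum of their amplitudes. Since $A_\nu\ne0$ for $\nu\neq0$, Eq. (7) follows. The $K^{N+2}$ law thus survives a small mismatch precisely when $|L/K-1|+|\alpha|=O(K^{N+1})$.

### D. Dynamical consequence

Return to matched kicks. Under the transform $\hat\psi_k(\varphi)=\sum_le^{-il\varphi}\psi_{k+lN}$, with $0\le k<N$, the operator $U$ acts as $\tilde U$. The operator $p/\hbar$ becomes $iN\partial_\varphi+\operatorname{diag}(0,\dots,N-1)$, and $|0\rangle$ becomes a constant unit vector $\hat\psi$. Let $\Pi_\nu(\varphi)$ be the eigenprojections of $H$. Then

$$
\frac p\hbar\,\tilde U^t\hat\psi=Nt\sum_\nu\epsilon_\nu'\,e^{-it\epsilon_\nu}\Pi_\nu\hat\psi+\sum_\nu e^{-it\epsilon_\nu}\,\frac p\hbar\big(\Pi_\nu\hat\psi\big). \tag{18}
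$$

The eigenvalues of $H$ remain separated as $\mu\to0$, so the derivatives $\partial_\varphi\Pi_\nu$ are uniformly bounded. The second sum therefore has norm at most a constant $C$. The first term has norm $vt$, where

$$
v^2=N^2\sum_\nu\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\epsilon_\nu'(\varphi)^2\,\|\Pi_\nu\hat\psi\|^2 .
$$

The momentum $m=0$ corresponds to the middle site $j=n+1$, so $\|\Pi_\nu\hat\psi\|^2=u_\nu^2+O(\mu)$. Because $Je_{n+1}\ne0$, some $u_\nu$ with $\nu\neq0$ is nonzero. Together with Eqs. (3) and (5), this proves Eq. (8).

Fix $R>C$, and define the transient localization time $T_{\rm tr}$ as the first time at which $\langle p^2\rangle_t^{1/2}\geq R\hbar$. Equation (8) gives

$$
\frac{R-C}{v}\le T_{\rm tr}\le\frac{R+C}{v}+1 .
$$

Hence $T_{\rm tr}\asymp K^{-(N+2)}$, as predicted in Ref. [5].

## III. NONVANISHING OF THE LEADING COEFFICIENT

### A. Motivation and notation

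Equation (4) is a Laurent polynomial in $\omega$ with rational coefficients. The $N$th cyclotomic polynomial is irreducible over $\mathbb Q$. Hence $\Gamma_N$ vanishes either at all primitive $N$th roots of unity or at none, and we are free to choose a convenient root. For $N=3$ and $N=5$, Appendix A gives nonzero values directly. We therefore assume $N\ge7$ and choose

$$
\omega=e^{2\pi i(n+1)/N}=-e^{i\pi/N},\qquad \delta\equiv|1+\omega|=2\sin\frac{\pi}{2N}<\frac\pi N .
$$

This root is primitive because $\gcd(n+1,2n+1)=1$. Its advantage is that $a$ and $b$ nearly anticommute.

If $\Gamma_N$ were zero, Eq. (15) would give $F$ a zero of order at least $4N$ at the origin. We exclude this by showing that **$F$ has exactly $2N$ zeros in $|z|<\pi$**, counted with multiplicity. The radius $\pi$ is chosen because $\cot(\pi w/2)$ vanishes at $w=\pm1$ and is close to a multiple of $w^{-1}-w$ on the unit circle. This turns the problem into a controlled perturbation of the Harper matrix.

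To quantify this, use the expansion

$$
\frac{\pi w}{2}\cot\frac{\pi w}{2}=1-\sum_{k\ge1}c_kw^{2k},\qquad c_k=2\sum_{l\ge1}(2l)^{-2k}>0,\qquad |w|<2 .
$$

Setting $w=1$ gives $\sum_kc_k=1$. Therefore

$$
\cot\frac{\pi w}{2}=\frac2\pi\,(w^{-1}-w)\,[1+h(w)],\qquad h(w)=\sum_{k\ge2}c_k\,(w^2+w^4+\dots+w^{2k-2}). \tag{19}
$$

The Taylor coefficients of $h$ are nonnegative, and $h(1)$ is found by letting $w\to1$ in Eq. (19). Thus

$$
|h(w)|\le h(1)=\frac{\pi^2}{8}-1<\frac14\qquad(|w|\le1). \tag{20}
$$

Let $a=\zeta a_0$ and $b=\zeta b_0$, with $|\zeta|=1$. Both are unitary. For $0\le s\le1$ define

$$
X=\frac{a-a^{-1}}{2i},\quad Y=\frac{b-b^{-1}}{2i},\quad X_s=[1+s\,h(a)]X,\quad Y_s=[1+s\,h(b)]Y,
$$

$$
D_s=X_s-Y_s,\qquad B_s=1-\frac{16s}{\pi^2}X_sY_s,\qquad g_s(\zeta)=\operatorname{Tr}\big[\operatorname{adj}(D_s)\,B_s\big],
$$

where $\operatorname{adj}$ denotes the adjugate matrix. The first substitution in Eq. (13) sends $D_s$ to $-D_s^T$. Since $N$ is odd,

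$$
\det D_s=0\qquad\text{for all } s \text{ and } \zeta. \tag{21}
$$

### B. Proof of nonvanishing

The proof has three steps. We first express $F(i\pi\zeta)$ through $g_1(\zeta)$. We then show that $g_s(\zeta)$ is never zero. Finally, we deform $s$ to $0$ and apply the argument principle.

*Step 1: factorization.* Write $C_a=\cot(\pi a/2)$ and $C_b=\cot(\pi b/2)$. We have $e^{\pm i\pi a/2}=\sin(\pi a/2)\,(C_a\pm i)$, and likewise for $b$. Hence

$$
\begin{aligned}
e^{-i\pi a/2}\,[\lambda-V(i\pi\zeta)]\,e^{i\pi b/2}
&=\lambda\, e^{-i\pi a/2}e^{i\pi b/2}-e^{i\pi a/2}e^{-i\pi b/2}\\
&=\sin\frac{\pi a}{2}\,\Big[(\lambda-1)(1+C_aC_b)+i(\lambda+1)(C_a-C_b)\Big]\sin\frac{\pi b}{2}.
\end{aligned}
$$

By Eq. (19), $C_a=-(4i/\pi)X_1$ and $C_b=-(4i/\pi)Y_1$. The square bracket is therefore

$$
(\lambda-1)B_1+\frac4\pi(\lambda+1)D_1 .
$$

Both $a$ and $b$ have the eigenvalues $\zeta\omega^j$, $0\le j<N$. In particular they are traceless, so their exponentials have unit determinant. We take determinants, differentiate at $\lambda=1$, and use $\operatorname{adj}(D_1)D_1=0$. The result is

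$$
F(i\pi\zeta)=\Big(\frac8\pi\Big)^{N-1}g_1(\zeta)\prod_{j=0}^{N-1}\sin^2\frac{\pi\zeta\omega^j}{2}. \tag{22}
$$

*Step 2: $g_s$ does not vanish.* The Hermitian matrix $D_0=X-Y$ has hoppings of modulus $|1-\omega^j|/2$, so it is unitarily equivalent to $J/2$. Let $\chi_0$ be a unit vector spanning its kernel. Appendix B shows that

$$
\|D_0f\|^2\ge\delta\|f\|^2\qquad\text{for } f\perp\chi_0 . \tag{23}
$$

Each of the four anticommutators of $a^{\pm1}$ with $b^{\pm1}$ has norm $|1+\omega|=\delta$. Thus $\|XY+YX\|\le\delta$, and every vector $\chi$ satisfies

$$
\sigma^2\equiv\|X\chi\|^2+\|Y\chi\|^2\le\|D_0\chi\|^2+\delta\|\chi\|^2 . \tag{24}
$$

Now suppose $D_s\chi=0$, and write $\chi=c\chi_0+f$ with $f\perp\chi_0$. Then $D_0\chi=-s\,h(a)X\chi+s\,h(b)Y\chi$. Equations (23) and (20) give

$$
\delta\|f\|^2\le\|D_0\chi\|^2\le\frac1{16}\big(\|X\chi\|+\|Y\chi\|\big)^2\le\frac{\sigma^2}{8}.
$$

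Substituting into Eq. (24), we obtain $\sigma^2\le\sigma^2/4+\delta|c|^2$. Hence

$$
\sigma^2\le\frac43\,\delta|c|^2,\qquad\|f\|^2\le\frac{|c|^2}{6}. \tag{25}
$$

In particular, $c=0$ forces $\chi=0$. In view of Eq. (21), the kernel of $D_s$ is exactly one-dimensional. Normalize $\chi$ by $c=1$. Since $X_s\chi=Y_s\chi$,

$$
\|Y_s\chi\|^2=\frac{\|X_s\chi\|^2+\|Y_s\chi\|^2}{2}\le\Big(\frac{\pi^2}{8}\Big)^2\frac{\sigma^2}{2}\le\frac{\pi^4\delta}{96}. \tag{26}
$$

The matrix $h(a)$ commutes with $X$, so $X_s^\dagger=[1+s\,h(a)^\dagger]X$, and similarly for $Y_s^\dagger$. The same argument therefore applies to $D_s^\dagger$. Its kernel is spanned by a vector $\chi'=\chi_0+f'$, with

$$
f'\perp\chi_0,\qquad \|f'\|^2\le\frac16,\qquad\|X_s^\dagger\chi'\|^2\le\frac{\pi^4\delta}{96}.
$$

Because $D_s$ has rank $N-1$, its adjugate is a nonzero multiple of $|\chi\rangle\langle\chi'|$. Hence $g_s(\zeta)$ is a nonzero multiple of

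$$
\langle\chi'|B_s|\chi\rangle=1+\langle f'|f\rangle-\frac{16s}{\pi^2}\langle X_s^\dagger\chi'|Y_s\chi\rangle .
$$

For $N\ge7$, the estimates above yield

$$
\big|\langle\chi'|B_s|\chi\rangle-1\big|\le\frac16+\frac{\pi^2\delta}{6}<\frac16+\frac{\pi^3}{42}<1, \tag{27}
$$

since $\pi^3<35$. Thus $g_s(\zeta)\ne0$ for all $0\le s\le1$ and $|\zeta|=1$.

*Step 3: counting zeros.* The function $g_s(\zeta)$ is continuous and nowhere zero, so its winding number along $|\zeta|=1$ does not depend on $s$. At $s=0$ it equals $\operatorname{Tr}\operatorname{adj}(J/2)$, which is independent of $\zeta$. Hence $g_1$ has winding number zero.

Each sine in Eq. (22) has exactly one zero in $|\zeta|\le1$, a simple zero at the origin. Therefore $F(i\pi\zeta)$ is nonzero on the unit circle and has winding number $2N$. By the argument principle, the entire function $F$ has exactly $2N$ zeros in $|z|<\pi$.

A zero of order $4N$ or more is thus impossible, and $\Gamma_N\ne0$ at the chosen root. By Sec. III A, the same holds at every primitive $N$th root of unity. This proves Eq. (5).

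## IV. CONCLUDING REMARKS

We have shown that at every resonance $\hbar=2\pi M/N$, with $M$ and $N\geq3$ coprime and odd, all noncentral ORDKR bands have widths of exact order $K^{N+2}$. Symmetry removes the first harmonic of the Bloch phase at every order in $K$. The second harmonic first becomes possible at order $K^{N+2}$, and it always appears there.

The factor $\Gamma_N(\omega)$ is common to all bands, so the limiting ratios of the widths are fixed by the Harper matrix alone. Equation (8) turns the spectral result into a statement valid for all times, and Eq. (7) gives the accuracy with which an experiment must match the two kicks.

Our estimates are for fixed $M$ and $N$. They do not determine the size of $\Gamma_N(\omega)$ as $N\to\infty$, or how the range of $K$ in which Eq. (6) is accurate depends on $N$.

## APPENDIX A: EXPRESSION FOR THE LEADING COEFFICIENT

Put $y_i=2-2\cosh\theta_i$, so that $F=y_1\cdots y_n$ by Eq. (16). For $r\ge1$, the power sum

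$$
\sum_iy_i^r=\tfrac12\operatorname{Tr}(2-V-V^{-1})^r
$$

is a series in $z^{2N}$ without constant term. Products of two or more such sums are $O(z^{4N})$. Newton's identities therefore give

$$
F(z)=\frac{(-1)^{n-1}}{2n}\operatorname{Tr}(2-V-V^{-1})^n+O(z^{4N}). \tag{A1}
$$

We also have

$$
(2-V-V^{-1})^n=\sum_{m=-n}^n(-1)^m\binom{2n}{n+m}V^m,\qquad\operatorname{Tr}V^{-m}=\operatorname{Tr}V^m . \tag{A2}
$$

For $m\geq1$, expand the exponentials in $V^m$ and move every $a_0$ to the left using $b_0a_0=\omega^{-1}a_0b_0$. With $|\mathbf k|=\sum_ik_i$, this gives

$$
V^m=\sum_{\mathbf k,\mathbf l\in\mathbb Z_{\ge0}^m}\frac{(-1)^{|\mathbf l|}\,z^{|\mathbf k|+|\mathbf l|}\,\omega^{-\sum_{i<j}l_ik_j}}{\prod_ik_i!\,l_i!}\;a_0^{|\mathbf k|}b_0^{|\mathbf l|}.
$$

By Eq. (12), only $(|\mathbf k|,|\mathbf l|)=(2N,0)$, $(0,2N)$ and $(N,N)$ contribute to the trace at order $z^{2N}$. The coefficient of $z^{2N}$ in $\operatorname{Tr}V^m$ is thus

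$$
N\left[\frac{2m^{2N}}{(2N)!}-S_m\right].
$$

Inserting this into Eqs. (A1) and (A2) proves Eq. (4).

The first two sums are

$$
S_1=\frac1{(N!)^2},\qquad S_2=\frac1{(N!)^2}\sum_{k=0}^N\binom Nk(1+\omega^{-k})^N .
$$

For $N=3$,

$$
\Gamma_3=3\left(\frac1{36}-\frac1{360}\right)=\frac3{40}.
$$

For $N=5$ and $\omega=e^{2\pi i/5}$, we have $(1+\omega^{\pm1})^5=-(11+5\sqrt5)/2$ and $(1+\omega^{\pm2})^5=(5\sqrt5-11)/2$. Hence $S_2=(25\sqrt5-101)/14400$, and

$$
\Gamma_5=\frac52\left[S_2-4S_1-\frac{2040}{10!}\right]=-\frac{5\,(95-21\sqrt5)}{24192}\ne0 .
$$

## APPENDIX B: CALCULATION OF THE CENTRAL GAP

Let $\omega=-e^{2i\eta}$, with $\eta=\pi/(2N)$. The hoppings $\tau_j=|1-\omega^j|/2$ of $J/2$ are

$$
\tau_j=\sin j\eta\quad(j\text{ even}),\qquad\tau_j=\cos j\eta\quad(j\text{ odd}),\qquad 0\le j\le N,
$$

with $\tau_0=\tau_N=0$. Listing the $n+1$ odd sites before the $n$ even sites gives

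$$
\frac J2=\begin{pmatrix}0&G\\G^T&0\end{pmatrix}.
$$

The $n\times n$ matrix $G^TG$ is tridiagonal. Put $\beta=(4m-1)\eta$. In row $m$, the diagonal entry is

$$
\tau_{2m-1}^2+\tau_{2m}^2=1+\sin\beta\,\sin\eta .
$$

The off-diagonal entries in that row are nonnegative and sum to

$$
\tau_{2m-2}\tau_{2m-1}+\tau_{2m}\tau_{2m+1}=\sin\beta\,\cos2\eta-\sin\eta .
$$

Since $\eta\le\pi/6$, we have $\cos2\eta\ge\sin\eta$. The difference of the two expressions therefore satisfies

$$
1+\sin\eta-\sin\beta\,(\cos2\eta-\sin\eta)\ \ge\ 1-\cos2\eta+2\sin\eta\ \ge\ \delta .
$$

By Gershgorin's theorem, every eigenvalue of $G^TG$ is at least $\delta$. The spectrum of $J/2$ consists of zero and the positive and negative square roots of these eigenvalues. This proves Eq. (23).

## REFERENCES

[1] F. M. Izrailev, Phys. Rep. **196**, 299 (1990).

[2] I. Guarneri, *On the spectrum of the resonant quantum kicked rotor*, arXiv:0902.3896.

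[3] J. Wang and J. Gong, Phys. Rev. A **77**, 031405(R) (2008).

[4] W. Lawton, A. S. Mouritzen, J. Wang, and J. Gong, *Spectral relationships between kicked Harper and on-resonance double kicked rotor operators*, arXiv:0807.4276.

[5] H. Wang, D. Y. H. Ho, W. Lawton, J. Wang, and J. Gong, Phys. Rev. E **88**, 052920 (2013), arXiv:1306.6128.

[6] H. Wang, J. Wang, I. Guarneri, G. Casati, and J. Gong, *Exponential quantum spreading in a class of kicked rotor systems near high-order resonances*, arXiv:1308.3527.

[7] I. Dana, *Topological properties of adiabatically varied Floquet systems*, arXiv:1701.05057.

[8] I. Krasovsky, *Central spectral gaps of the almost Mathieu operator*, arXiv:1602.08624.

[9] B. Helffer, P. Kerdelhué, and J. Royo-Letelier, *Chambers's formula for the graphene and the Hou model with kagome periodicity and applications*, arXiv:1408.2814.

[10] W. G. Chambers, Phys. Rev. **140**, A135 (1965).
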